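\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\gco}{g_{\mathrm{cone}}}
\newcommand{\gcy}{g_{\mathrm{cyl}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\oT}{\overline{T}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}

\title[The $L^p$ Dirac index by Green's formula]
{A short proof of the $L^p$ index formula for spin Dirac operators
on conical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Legrand and Moroianu for the index
of the spin Dirac operator from $L^p$ to $L^q$ on a manifold with conical
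singularities. The kernel of the closure is read off from Green's formula,
without approximating any spinor, and all $p,q\in(1,\infty)$ are treated at
once. We also correct the spectral cut stated in their preprint for
$1+\frac np-\frac nq\leq0$.
\end{abstract}
\maketitle

\section{Introduction}

Chou \cite{chou} found the $L^2$ index of the Dirac operator on a spin
manifold with isolated conical singularities. Legrand and Moroianu \cite{lm}
extended his formula to the operator acting from $L^p$ to $L^q$, by a
reduction to the theorem of Atiyah, Patodi and Singer \cite{aps}. We give a
simpler proof of their result.

\begin{theorem}\label{main}
Let $(X,\gco)$ be a conical spin manifold of even dimension $n$. For
$p,q\in(1,\infty)$ put $\alpha_1:=\frac np-\frac{n-1}2$ and
$\alpha_2:=\frac{n+1}2-\frac nq$, and denote by
\[T:C_c^\infty(X,\Sigma^+)\subset L^p(X,\Sigma^+)\to L^q(X,\Sigma^-)\]
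the unbounded operator defined by the chiral Dirac operator. Then
\begin{equation}\label{formula}
\ind(T)=\int_X\hat A(\gco)+\tfrac12\eta_{[\alpha_2,\infty)}(M)
-\dim\cC_{[\alpha_2,-\alpha_1]}.
\end{equation}
The last term vanishes if $\alpha_1+\alpha_2=1+\frac np-\frac nq>0$.
\end{theorem}

Here $M$ is the base of the cone, and $\cC_{[\alpha_2,-\alpha_1]}$ is a
subquotient of the range of the Calder\'on projector; see Section \ref{back}.

This is \cite[Theorem 1]{lm} with one correction. (We refer throughout to the
arXiv text of \cite{lm}, and have not compared it with the journal version.)
For $\alpha_1+\alpha_2\leq0$ the statement there has
$\eta_{[-\alpha_1,\infty)}$ in place of $\eta_{[\alpha_2,\infty)}$. The two
agree exactly when the Dirac operator of $M$ has no eigenvalue in
$[\alpha_2,-\alpha_1)$. The kernels computed in \cite{lm} also lead to
\eqref{formula}, and the example in Section \ref{example} shows that the
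correction is necessary.

Taking $p=q$ gives the following, and $p=q=2$ is Chou's formula.

\begin{cor}[{\cite[Corollary 3]{lm}}]
For $1<p<\infty$ the chiral Dirac operator on $L^p$ has index
$\int_X\hat A(\gco)+\frac12\eta_{[\alpha,\infty)}(M)$, where
$\alpha=\frac{n+1}2-\frac np$.
\end{cor}

The main difficulty in Theorem \ref{main} is to decide which harmonic spinors
$\phi\in L^p$ lie in the domain of the closure $\oT$. In
\cite[Lemma 15]{lm} this takes two separate arguments. One constructs an
approximating sequence from stretched cut-offs, using a decay estimate that
depends on the sign of $\alpha_1+\alpha_2$. The other localizes an arbitrary
approximating sequence and pairs it with a discontinuous spinor. We replace
both by one identity: for $u\in\dom T^*$, the number $(\phi,T^*u)$ is, up to
sign, the limit of the flux of the pair $\phi,u$ through the cross-sections
of the cone. Thus $\phi\in\ker\oT$ if and only if all these limits vanish.
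A mode of $\phi$ below $\alpha_2$ has constant non-zero flux against its dual
mode. If there is no such mode, a non-zero limit would make $u$ too large to
be in the dual of $L^q$.

This criterion does not depend on $p$, so there are no cases to distinguish.
It is applied on the cone itself, so the weighted operators on cylindrical
$L^p$ spaces of \cite{lm} are not needed. The Calder\'on term comes from an
exact sequence, with no use of the unique continuation theorem. As in
\cite{lm}, we rely on the APS theorem, conformal invariance, interior elliptic
regularity and the Sobolev embedding on $M$.

The reduction to an APS problem, the proof of Corollary \ref{shift} and the
two estimates in Lemma \ref{growth} follow \cite{lm}; they are proved in full
below. Describing a minimal domain through Green's form is classical. For
cones and horns in $L^2$ it is done in \cite{bs,gm,lp}, with the help of
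parametrices that control the maximal domain. The idea of discarding a
boundary term because integrability makes it small along a sequence of radii
appears in Cheeger's $L^2$ Stokes theorem \cite{cheeger}; see \cite{youssin}
for the $L^p$ Stokes property. Our observation is that, for the index, one of
the two spinors in Green's form may be taken harmonic. No regularity or
asymptotics is then required of the other.

\section{Background}\label{back}

\subsection{Conical manifolds}
The manifold $X$ contains a cone $((0,\epsilon)\times M,\,dr^2+r^2g_M)$, with
$M$ closed and possibly disconnected, and the complement of
$(0,\delta)\times M$ is compact for $0<\delta<\epsilon$. Multiplying $\gco$ by
a constant changes neither $g_M$ nor the index, so we assume $\epsilon>1$.
Extend $r$ smoothly to $X$, with $r>1$ off the cone, and put
\[Y:=\{r\geq1\},\qquad m:=\tfrac{n-1}2.\]
A prime denotes the conjugate exponent, so that
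\[\alpha_1=\tfrac np-m,\qquad \alpha_2=\tfrac n{q'}-m.\]

On the cone, the metric $\gcy:=r^{-2}\gco$ equals $dt^2+g_M$, where
$t=-\log r$. After the usual identification of $\Sigma^\pm$ with the spinor
bundle of $M$, its Dirac operators are $D^\pm_\cyl=\pm\partial_t+D_M$. By
conformal covariance \cite{hitchin}, those of $\gco$ are
$D^\pm=r^{-m-1}D^\pm_\cyl r^m$. On the cone this reads
\begin{equation}\label{dirac}
D^\pm=\mp\partial_r+r^{-1}(D_M\mp m).
\end{equation}
A smooth section $\phi$ of $\Sigma^\pm$ is \emph{harmonic} if $D^\pm\phi=0$.
We write $\phi(r)$ for the restriction of a spinor to $\{r\}\times M$. The
integrals of the hermitian product $\langle\cdot,\cdot\rangle$ over
$(X,\gco)$ and $(M,g_M)$ are denoted by $(\cdot,\cdot)$ and
$(\cdot,\cdot)_M$.

\subsection{Index in Banach spaces}
A spinor $u\in L^{q'}$ lies in $\dom T^*$, with $T^*u=v\in L^{p'}$, if
$(D^+\psi,u)=(\psi,v)$ for all $\psi\in C^\infty_c(X,\Sigma^+)$. This says
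that $D^-u=v$ as distributions. As in \cite{lm},
\[\ind(T):=\dim\ker\oT-\dim\ker T^*.\]
The annihilator of the graph of $T$ consists of the pairs $(T^*u,-u)$. By the
Hahn--Banach theorem, therefore,
\begin{equation}\label{hb}
\ker\oT=\{\phi\in L^p:\ (\phi,T^*u)=0\text{ for all }u\in\dom T^*\}.
\end{equation}
Elements of $\ker\oT$ and $\ker T^*$ are distributional solutions of the Dirac
equation, so they are harmonic by elliptic regularity.

\subsection{The eta invariant and the Calder\'on term}
For an interval $I$, let $E_I$ be the space of smooth spinors on $M$ whose
expansion involves only eigenvalues of $D_M$ in $I$. For a half-line $I$
bounded below, $\eta_I(M)$ is the value at $z=0$ of the meromorphic
continuation of
\[\sum_{\lambda\in I}|\lambda|^{-z}-\sum_{\lambda\notin I}|\lambda|^{-z}.\]
The sums run over the eigenvalues with multiplicity, and $0^{-z}:=1$. This
value is finite \cite{aps}, and the definition gives
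\begin{equation}\label{eta}
\eta_{[a,\infty)}(M)-\eta_{[b,\infty)}(M)=2\dim E_{[a,b)}\qquad(a<b).
\end{equation}

The range $\cC$ of the Calder\'on projector is the space of boundary values
$\phi(1)$ of positive harmonic spinors on $Y$. It is the same for $\gco$ and
$\gcy$. Set
\[\cC_{[a,b]}:=\frac{\cC\cap E_{[a,\infty)}}
{\cC\cap E_{[a,\infty)}\cap E_{(b,\infty)}}.\]
For $a\leq b$ this is the space defined in \cite{lm}, and for $a>b$ it is zero.

\subsection{The Atiyah--Patodi--Singer formula}
Let $B_a^\pm$ be the restriction of
$D^\pm_\cyl:C^\infty(Y,\Sigma^\pm)\to C^\infty(Y,\Sigma^\mp)$ to the spinors
with boundary value in $E_{[a,\infty)}$ for the sign $+$, and in
$E_{(-\infty,a)}$ for the sign $-$. Put
\[i(a):=\int_Y\hat A(\gcy)+\tfrac12\eta_{[a,\infty)}(M).\]
The integral here equals $\int_X\hat A(\gco)$. Indeed, Pontryagin forms are
conformally invariant \cite{cs}, and on the cone $\hat A(\gcy)$ is pulled back
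from $M$, so it has no component of degree $n$ there.

\begin{theorem}[\cite{aps}]\label{thaps}
The operators $B_0^\pm$ have finite-dimensional kernels and cokernels, and
$\dim\ker B_0^\pm-\dim\coker B_0^\pm=\pm i(0)$.
\end{theorem}

The signs correspond to $\partial_t$ being the outward normal of $Y$.

\begin{cor}\label{shift}
For every $a\in\rz$ the numbers $k^\pm:=\dim\ker B_a^\pm$ are finite, and
$k^+-k^-=i(a)$.
\end{cor}

\begin{proof}
Raising the cut from $a$ to $b$ removes $\dim E_{[a,b)}$ dimensions from the
domain of $B^+_a$ and adds as many to that of $B^-_a$. By \eqref{eta},
Theorem \ref{thaps} therefore holds with any $a$ in place of $0$. Integration
by parts shows that $\ker B_a^\mp$ is orthogonal to the range of $B_a^\pm$,
so $\dim\coker B_a^\pm\geq k^\mp$. Hence $\pm i(a)\leq\pm(k^+-k^-)$ for both
signs.
\end{proof}

\section{Step 1: Harmonic spinors on the cone}

Let $1<w<\infty$ and $c>0$. For any spinor $u\in L^w$,
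\begin{equation}\label{lower}
\|u(r)\|_{L^1(M)}\geq cr^\gamma\ \text{ for almost all small }r
\quad\Longrightarrow\quad\gamma>-\tfrac nw.
\end{equation}
Indeed, the $L^w(M)$ norm dominates the $L^1(M)$ norm, so $r^{\gamma w+n-1}$
must be integrable near $0$.

Let $\phi$ be a harmonic section of $\Sigma^\pm$ over $X$ or over $Y$, and let
$\phi_\lambda$ be the projection of $\phi(1)$ on $\ker(D_M-\lambda)$. On each
eigenspace, $D^\pm\phi=0$ is an ordinary differential equation by
\eqref{dirac}. Solving it gives
\begin{equation}\label{modes}
\phi(r)=\sum_\lambda r^{\pm\lambda-m}\phi_\lambda
\end{equation}
on the part of the cone where $\phi$ is defined. We call the numbers
$\pm\lambda-m$ with $\phi_\lambda\neq0$ the \emph{exponents} of $\phi$.

\begin{lemma}\label{growth}
\textup{(i)} A harmonic spinor on $Y$ whose exponents are all at least
$\gamma\in\rz$ has a unique harmonic extension $\phi$ to $X$, and
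$|\phi|\leq Cr^\gamma$ for $r\leq1$.

\textup{(ii)} A harmonic spinor on $X$ is in $L^w$ if and only if all its
exponents exceed $-n/w$.
\end{lemma}

\begin{proof}
(i) The extension must be given by \eqref{modes}. For $r\leq1$ and every
$k\geq0$, this series satisfies
\[\|(1+D_M^2)^k\phi(r)\|_{L^2(M)}\leq
r^\gamma\|(1+D_M^2)^k\phi(1)\|_{L^2(M)},\]
and differentiating in $r$ only introduces polynomial factors in $\lambda$.
By the Sobolev embedding on $M$, the sum is smooth on $(0,1]\times M$ and
bounded by $Cr^\gamma$. It solves $r\partial_r\phi=(\pm D_M-m)\phi$, as does
the given spinor. The two agree at $r=1$, hence so do all their derivatives.

(ii) The spectrum of $D_M$ has no accumulation point. So if all exponents
exceed $-n/w$, then (i) applies with some $\gamma>-n/w$, and $\phi\in L^w$.
The converse follows from \eqref{lower}, since
\[r^{\pm\lambda-m}\|\phi_\lambda\|^2_{L^2(M)}=(\phi(r),\phi_\lambda)_M
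\leq\|\phi(r)\|_{L^1(M)}\,\max_M|\phi_\lambda|.\qedhere\]
\end{proof}

\section{Step 2: The flux into the singularity}

\begin{prop}\label{flux}
A positive harmonic spinor $\phi\in L^p$ belongs to $\ker\oT$ if and only if
$\phi(1)\in E_{[\alpha_2,\infty)}$.
\end{prop}

\begin{proof}
For $u\in\dom T^*$ and almost every $s\in(0,1)$, define the flux
\[F_u(s):=s^{2m}(\phi(s),u(s))_M.\]
Given a real function $\theta\in C_c^\infty(0,1)$, consider the test spinor
$\psi:=\left(\int_0^r\theta(s)\,ds\right)\phi$ on $X$. By \eqref{dirac},
$D^+\psi=-\theta(r)\phi$. Fubini's theorem turns the identity
$(\psi,T^*u)=(D^+\psi,u)$ into
\[\int_0^1\theta(s)\left(\int_{r\geq s}\langle\phi,T^*u\rangle\right)ds
=-\int_0^1\theta(s)F_u(s)\,ds.\]
Since $\theta$ is arbitrary, we obtain Green's formula
$F_u(s)=-\int_{r\geq s}\langle\phi,T^*u\rangle$ for almost every $s$. The
integrand is in $L^1(X)$, because $\phi\in L^p$ and $T^*u\in L^{p'}$. Thus,
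disregarding a null set of radii,
\begin{equation}\label{green}
(\phi,T^*u)=-\lim_{s\to0}F_u(s).
\end{equation}
By \eqref{hb}, $\phi\in\ker\oT$ exactly when this limit is zero for every $u$.

If $\phi(1)\in E_{[\alpha_2,\infty)}$, then $|\phi|\leq Cr^{\alpha_2-m}$ by
Lemma \ref{growth}(i), so
\[|F_u(s)|\leq Cs^{n/q'}\|u(s)\|_{L^1(M)}.\]
As $u\in L^{q'}$, a non-zero limit would contradict \eqref{lower} with $w=q'$
and $\gamma=-n/q'$.

Otherwise $\phi_\lambda\neq0$ for some $\lambda<\alpha_2$. Let $u$ be any
smooth negative spinor equal to $r^{-\lambda-m}\phi_\lambda$ for small $r$.
Then $u\in L^{q'}$ and $D^-u$ has compact support, so $u\in\dom T^*$. By
\eqref{modes}, $F_u(s)=\|\phi_\lambda\|_{L^2(M)}^2\neq0$ for all small $s$.
\end{proof}

\section{Step 3: The index formula}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K^\pm:=r^{-m}\ker B^\pm_{\alpha_2}$. These are the harmonic spinors on
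$Y$ with boundary value in $E_{[\alpha_2,\infty)}$, respectively
$E_{(-\infty,\alpha_2)}$. By Lemma \ref{growth}(i) we may regard them as
harmonic spinors on $X$. We have
\[-\lambda-m>-\tfrac n{q'}\iff\lambda<\alpha_2,\qquad
\lambda-m>-\tfrac np\iff\lambda>-\alpha_1.\]
Lemma \ref{growth}(ii) and Proposition \ref{flux} therefore give
\[\ker T^*=K^-,\qquad
\ker\oT=\{\phi\in K^+:\ \phi(1)\in E_{(-\alpha_1,\infty)}\}.\]
The map $\phi\mapsto\phi(1)$ sends $K^+$ onto
$\cC\cap E_{[\alpha_2,\infty)}$, so it induces an exact sequence
\[0\to\ker\oT\to K^+\to\cC_{[\alpha_2,-\alpha_1]}\to0.\]
By Corollary \ref{shift} all these spaces are finite-dimensional, and
\[\ind(T)=\dim K^+-\dim K^--\dim\cC_{[\alpha_2,-\alpha_1]}
=i(\alpha_2)-\dim\cC_{[\alpha_2,-\alpha_1]}.\]
This is \eqref{formula}.
\end{proof}

\section{A surface with two conical points}\label{example}

We check the position of the cut on an example. Let
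$X=\rz\times(\rz/2\pi\zz)$, with the periodic spin structure and the metric
$r(x)^2(dx^2+dy^2)$. Here $r$ is smooth, equals $e^{1-|x|}$ for
$|x|\geq\frac12$, and exceeds $1$ for $|x|<1$. Then $Y=\{|x|\leq1\}$ and
$D^\pm_\cyl=\pm\partial_x-i\partial_y$. The base $M$ consists of two circles,
and $D_M$ is $-i\partial_y$ on one and $i\partial_y$ on the other. Its spectrum
is $\zz$, with multiplicity $2$. Take $p=q'=8$, so that
$\alpha_1=\alpha_2=-\frac14$.

The $k$-th Fourier coefficient in $y$ of a harmonic section of $\Sigma^\pm$ is
$c_kr^{-1/2}e^{\mp kx}$. On at least one end its modulus is at least
$|c_k|r^{-1/2}$. By \eqref{lower}, no non-zero harmonic spinor is in $L^8$.
Hence $\ind(T)=0$.

On the other hand, $\hat A$ has no component of degree $2$, and
\[\eta_{[-1/4,\infty)}(M)=2,\qquad\eta_{[1/4,\infty)}(M)=-2.\]
The $k$-th Fourier mode has eigenvalue $k$ on one boundary circle and $-k$ on
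the other. So $\cC\cap E_{[-1/4,\infty)}$ is spanned by the mode $k=0$, while
$\cC\cap E_{(1/4,\infty)}=0$. Thus $\dim\cC_{[-1/4,1/4]}=1$, and
\eqref{formula} gives $1-1=0$, as it should. With the cut at $-\alpha_1$ one
would obtain $-1-1=-2$.

\section{Extensions}

The proof uses the norms only to compare a spinor with a single mode. It
therefore applies to every metric $g=h^2\gco$, where $h>0$ is smooth and
depends only on $r$ over the cone. Put $f:=hr$ and
\begin{align*}
I&:=\{\lambda\in\rz:\ f^{-m}r^{-\lambda}\notin L^{q'}(X,g)\},\\
J&:=\{\lambda\in\rz:\ f^{-m}r^{\lambda}\in L^p(X,g)\}.
\end{align*}
Suppose that $I$ is neither empty nor all of $\rz$, so that it is a half-line
bounded below. The modes in \eqref{modes} become
$f^{-m}r^{\pm\lambda}\phi_\lambda$, and the flux becomes
$f(s)^{2m}(\phi(s),u(s))_M$. In place of \eqref{lower}, one uses that a
positive function of $r$ bounded by a multiple of $\|u(r)\|_{L^1(M)}$ is in
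$L^w$ near $r=0$ whenever $u$ is. Applying Lemma \ref{growth}(i) with the
smallest exponent that occurs, Steps 1--3 give
\[\ind(T)=\int_X\hat A(g)+\tfrac12\eta_I(M)
-\dim\frac{\cC\cap E_I}{\cC\cap E_{I\cap J}}.\]
For a horn $dx^2+x^{2\beta}g_M$ with $\beta>1$ and $p=q=2$, one finds
$I=(0,\infty)$ and $J=[0,\infty)$. This recovers the formula of Lesch and
Peyerimhoff \cite{lp} for the minimal extension; their boundary operator is
$-D_M$.

Like \cite{lm}, we do not address whether $\oT$ has closed range, nor metrics
that are only asymptotically conical. For the Fredholm theory of cone
operators in $L^p$ we refer to Schrohe and Seiler \cite{ss}.

\end{document}
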